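\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\def\a{\alpha}
\def\R{\mathbb R}
\def\dd{\,{\rm d}}

\begin{document}
\title[Heat equations with memory. One estimate for all scales]{Large-time rates for inhomogeneous heat equations with memory. One estimate for all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Caputo derivative, fractional Laplacian, Young's inequality, decay rates.}
\subjclass[2020]{35B40, 35R11, 35R09, 45K05.}

\begin{abstract}
We give a short proof of the decay/growth rates found by Cort\'azar, Quir\'os and Wolanski for the equation $\partial_t^\alpha u+(-\Delta)^\beta u=f$ in $\mathbb{R}^N$, $N>4\beta$. A single localized Young inequality yields the upper bounds in every $L^p$ norm and every space-time scale, and a single example shows that they are optimal. In two critical cases the proof lowers a factor $\log t$ in the global rate to its sharp value, $(\log t)^{1/p}$.
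\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Goal}
Let $\a\in(0,1)$, $\beta\in(0,1]$ and $N>4\beta$. Our aim is to derive from one elementary estimate all the large-time rates obtained in~\cite{CQW} for the problem
\begin{equation}\label{eq:problem}
\partial_t^\a u+(-\Delta)^\beta u=f\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=0\quad\text{in }\R^N,
\end{equation}
where $\partial_t^\a$ is the Caputo derivative. Throughout, $u$ stands for the \emph{mild} solution,
\begin{equation}\label{eq:mild}
u(\cdot,t)=\int_0^t Y(\cdot,s)*f(\cdot,t-s)\dd s.
\end{equation}
The kernel $Y$ is described below. The forcing term is measurable, and for some $\gamma\in\R$ satisfies
\begin{equation}\label{eq:H1}
\|f(\cdot,t)\|_{L^1(\R^N)}\le C(1+t)^{-\gamma},\qquad t>0.
\end{equation}
To estimate the $L^p$ norm of $u$ for large $p\in[1,\infty]$, we use the same additional conditions as~\cite{CQW}:
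\begin{gather}
\label{eq:Hpoint}
|f(x,t)|\le C|x|^{-N}(1+t)^{-\gamma}\quad\text{for $|x|$ large and all }t>0,\\
\label{eq:Hq}
\|f(\cdot,t)\|_{L^q(\R^N)}\le C(1+t)^{-\gamma}\quad\text{for some }q>\frac{N}{2\beta+N/p}\text{ and all }t>0.
\end{gather}

\noindent\emph{Notation. } $B_R$ is the open ball of radius $R$ centered at the origin. The positive constants $c$ and $C$ never depend on $x$, $t$ or $R$, and $a\asymp b$ means $cb\le a\le Cb$. We set
\[
\theta=\frac{\a}{2\beta},\qquad d=N\Big(1-\frac1p\Big),
\]
and, for $t\ge2$,
\begin{equation}\label{eq:m}
m(t)=\int_0^{t/2}(1+s)^{-\gamma}\dd s\asymp
\begin{cases}
t^{1-\gamma},&\gamma<1,\\
\log t,&\gamma=1,\\
1,&\gamma>1.
\end{cases}
\end{equation}

\subsection{The kernel $Y$. Critical exponents}
With the convention $\widehat h(\omega)=\int e^{-ix\cdot\omega}h(x)\dd x$, the kernel is given by
\[
Y(x,t)=t^{\a-1-\theta N}G(xt^{-\theta}),\qquad \widehat G(\omega)=E_{\a,\a}(-|\omega|^{2\beta});
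\]
see~\cite[Section 2.2]{KSZ}. Here $E_\a(z)=\sum_{k\ge0}z^k/\Gamma(1+\a k)$ and $E_{\a,\a}=\a E_\a'$ are Mittag-Leffler functions. The critical exponents of the problem are
\[
p_{\rm c}=\frac N{N-2\beta}\qquad\text{and}\qquad p_*=\frac N{N-4\beta}.
\]
They correspond to $d=2\beta$ and $d=4\beta$, respectively.

The next lemma contains all that we need about $Y$. It is not new: it follows from the subordination formula for $Y$ and from the estimates obtained with Fox $H$-functions in~\cite{KSZ}. Estimates by subordination, in much greater generality, are developed in~\cite{CKKW}. We include a proof, which rests on two classical facts.

First, $E_\a(-\lambda)=\int_0^\infty M(\tau)e^{-\lambda\tau}\dd\tau$ for $\lambda\ge0$, where the Wright function $M$ is continuous and nonnegative on $[0,\infty)$, decays exponentially, and has $M(0)>0$; see~\cite[Sections 3 and 4]{MMP}.

Second, the kernel $P(\cdot,\tau)$ with Fourier transform $e^{-\tau|\omega|^{2\beta}}$ is a Gaussian if $\beta=1$, and an average of centered Gaussians if $\beta<1$; see~\cite{Bochner}. Hence it is positive, radial, nonincreasing in $|x|$, and has mass one. Its Fourier transform shows that $P(\lambda x,\lambda^{2\beta}\tau)=\lambda^{-N}P(x,\tau)$ and $P(0,\tau)=C\tau^{-N/(2\beta)}$.

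\begin{lema}\label{lem:kernel}
The function $Y(\cdot,s)$ is positive, radial and nonincreasing in $|x|$. If $r\ge1$ and $\delta:=N(1-\frac1r)<4\beta$, then
\begin{equation}\label{eq:Y.above}
\|Y(\cdot,s)\|_{L^r(B_R)}\le Cs^{-1-\a}\min\{R,s^\theta\}^{4\beta-\delta}\quad\text{for all }R,s>0.
\end{equation}
Moreover, for each $\Lambda>0$ there is $c>0$ such that
\begin{equation}\label{eq:Y.below}
Y(x,s)\ge cs^{-1-\a}|x|^{4\beta-N}\quad\text{if }0<|x|\le\Lambda s^\theta.
\end{equation}
\end{lema}

\begin{proof}
Comparing Fourier transforms, $G=\a\int_0^\infty\tau M(\tau)P(\cdot,\tau)\dd\tau$. Thus $G$ is positive, radial, nonincreasing and integrable. Let ${\bf e}$ be a unit vector. The substitution $\tau=|\xi|^{2\beta}\sigma$ gives
\[
G(\xi)=\a|\xi|^{4\beta-N}\int_0^\infty M(|\xi|^{2\beta}\sigma)\,\sigma P({\bf e},\sigma)\dd\sigma .
\]
Since $P({\bf e},\sigma)\le\min\{|B_1|^{-1},C\sigma^{-N/(2\beta)}\}$ and $N>4\beta$, the function $\sigma P({\bf e},\sigma)$ is integrable. So the last integral is a bounded, continuous and positive function of $|\xi|\in[0,\infty)$. This proves~\eqref{eq:Y.below}, and also that $G(\xi)\le C|\xi|^{4\beta-N}$.

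The latter bound gives $\|G\|_{L^r(B_R)}\le CR^{4\beta-\delta}$. Outside $B_1$ the function $G$ is bounded and integrable, so $G\in L^r(\R^N)$. Therefore $\|G\|_{L^r(B_R)}\le C\min\{R,1\}^{4\beta-\delta}$, which becomes~\eqref{eq:Y.above} after scaling.
\end{proof}

\subsection{Precedents and statement of results}
Kemppainen, Siljander and Zacher~\cite{KSZ} found the large-time behavior of $u$ for $\gamma>1$ and $p<p_{\rm c}$. The rates for all $\gamma$, all $p$ and all scales are due to Cort\'azar, Quir\'os and Wolanski~\cite{CQW}, who later identified the asymptotic profiles under further assumptions~\cite{CQW-profiles}.

The four theorems below are Theorems 1.1--1.4 of~\cite{CQW}, with an improvement in the last one. In all of them $p\in[1,\infty]$, $f$ satisfies~\eqref{eq:H1}, and $t$ is large. We call an estimate \emph{sharp} if the reverse inequality holds, with another constant, for the solution $U$ of~\eqref{eq:problem} with forcing term $(1+t)^{-\gamma}\chi_{B_1}(x)$. This forcing term satisfies~\eqref{eq:H1}--\eqref{eq:Hq}.

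We begin with the diffusive scale $|x|\asymp t^\theta$ and what lies beyond it.

\begin{teo}[\sc Exterior regions]\label{teo:exterior}
If $p\ge p_{\rm c}$, assume~\eqref{eq:Hpoint}. For each $\nu>0$ we have the sharp estimate
\[
\|u(\cdot,t)\|_{L^p(\{|x|\ge\nu t^\theta\})}\le Cm(t)\,t^{\a-1-\theta d}.
\]
\end{teo}

At the other end, in bounded sets, the rate does not depend on $p$.

\begin{teo}[\sc Compact sets]\label{teo:compact}
If $p\ge p_{\rm c}$, assume~\eqref{eq:Hq}. For each compact set $K$,
\[
\|u(\cdot,t)\|_{L^p(K)}\le Ct^{-\min\{\gamma,1+\a\}}.
\]
The estimate is sharp whenever $|K|>0$.
\end{teo}

The next result covers the scales in between.

\begin{teo}[\sc Intermediate regions]\label{teo:intermediate}
If $p\ge p_{\rm c}$, assume~\eqref{eq:Hpoint}. Let $g(t)\to\infty$ with $g(t)=o(t^\theta)$, and let $0<\nu<\mu<\infty$. We have the sharp estimate
\[
\|u(\cdot,t)\|_{L^p(\{\nu\le|x|/g(t)\le\mu\})}\le Cg(t)^{2\beta-d}
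\begin{cases}
t^{-\gamma},&\gamma<1,\\
\max\{t^{-1},t^{-1-\a}g(t)^{2\beta}\log t\},&\gamma=1,\\
\max\{t^{-\gamma},t^{-1-\a}g(t)^{2\beta}\},&\gamma>1.
\end{cases}
\]
\end{teo}

Both critical exponents appear in the rates for the whole space.

\begin{teo}[\sc Global results]\label{teo:global}
If $p\ge p_{\rm c}$, assume~\eqref{eq:Hpoint} and~\eqref{eq:Hq}. We have the sharp estimate
\[
\|u(\cdot,t)\|_{L^p(\R^N)}\le C
\begin{cases}
m(t)\,t^{\a-1-\theta d},&1\le p<p_{\rm c},\\[3pt]
t^{-\gamma}(\log t)^{1/p},&p=p_{\rm c},\ \gamma<1,\\
m(t)\,t^{-1},&p=p_{\rm c},\ \gamma\ge1,\\[3pt]
t^{-\min\{\gamma,1-\a+\theta d\}},&p_{\rm c}<p<p_*,\\[3pt]
t^{-\gamma},&p=p_*,\ \gamma<1+\a,\\
t^{-1-\a}(\log t)^{1/p},&p=p_*,\ \gamma\ge1+\a,\\[3pt]
t^{-\min\{\gamma,1+\a\}},&p>p_*.
\end{cases}
\]
\end{teo}

\noindent\emph{Remark. } The second and sixth bounds are stated in~\cite{CQW} with $\log t$ in place of $(\log t)^{1/p}$, and are said there to be sharp. Those bounds follow from Theorem~\ref{teo:global}, but, as $p>1$, their sharpness requires this correction. All the other rates coincide with those of~\cite{CQW}.

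\medskip

In~\cite{CQW} each type of region has its own decomposition of the integral~\eqref{eq:mild} and its own lower bound. The intermediate regions alone take six pieces, three of which are estimated twice, according to the value of $p$. Our observation is that, for a radially nonincreasing kernel, the part outside a ball is controlled by the norm of the part inside. As a result only the quantity~\eqref{eq:Y.above} matters. It is integrated in time once, and the different regions correspond to different choices of a radius and two exponents. The sharp tails of $G$, which differ for $\beta<1$ and $\beta=1$, are not needed.

The tools themselves are standard. Cutting a convolution kernel at a free level or radius is the device of O'Neil~\cite{ONeil} and Hedberg~\cite{Hedberg}. The cut at radius one followed by Young's inequality, the splitting of time at $t/2$ and the example $U$ all appear in~\cite{CQW}. The two terms of the function $W$ below are, up to constants, the intermediate profiles of~\cite{CQW-profiles}, where scale-invariant $L^q$ conditions on $f$ are also used.

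\section{Estimates valid in all scales}

In this section we prove one upper bound and one lower bound. Both are expressed through
\[
\Phi(R,t)=t^{-\gamma}\rho^{2\beta}+m(t)\,t^{-1-\a}\rho^{4\beta},\qquad\text{where }\rho=\min\{R,t^\theta\},
\]
and
\[
W(x,t)=(1+|x|)^{-N}\Phi(1+|x|,t).
\]
The first term of $\Phi$ comes from the recent values of $f$, and the second from the old ones. We will use without mention that $\Phi(R,t)\asymp\Phi(R',t)$ if $R\asymp R'$, and that $(1+t-s)^{-\gamma}\asymp t^{-\gamma}$ if $t\ge2$ and $0\le s\le t/2$.

\begin{prop}\label{prop:above}
Let $1\le q\le p\le\infty$ be such that $\delta:=N(\frac1q-\frac1p)<2\beta$. Let $R>0$, and let $\Omega\subset\R^N$ be measurable, with $|\Omega|\le|B_R|$. If
\[
\|f(\cdot,s)\|_{L^q(\Omega+B_R)}+|B_R|^{\frac1q-1}\|f(\cdot,s)\|_{L^1(\R^N)}\le A(1+s)^{-\gamma}\quad\text{for all }s>0,
\]
then, with $C$ depending only on $N,\a,\beta,\gamma,p$ and $q$,
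\[
\|u(\cdot,t)\|_{L^p(\Omega)}\le CA\min\{R,t^\theta\}^{-\delta}\,\Phi(R,t)\quad\text{for all }t\ge2.
\]
If $p=\infty$, the bound holds at every point of $\Omega$.
\end{prop}

\begin{proof}
Define $r\in[1,\infty)$ by $1+\frac1p=\frac1q+\frac1r$, so that $N(1-\frac1r)=\delta$. Let $k=Y(\cdot,s)$ and $h=f(\cdot,t-s)$. As $k$ is radially nonincreasing,
\[
k\le|B_R|^{-1/r}\|k\|_{L^r(B_R)}\quad\text{outside }B_R.
\]
We use this bound for $k\chi_{\R^N\setminus B_R}$, and Young's inequality for $k\chi_{B_R}$, and get
\[
\|k*h\|_{L^p(\Omega)}\le\|k\|_{L^r(B_R)}\Big(\|h\|_{L^q(\Omega+B_R)}+|B_R|^{\frac1p-\frac1r}\|h\|_{L^1(\R^N)}\Big).
\]
For $p=\infty$ this holds at each point of $\Omega$, by H\"older's inequality. Since $\frac1p-\frac1r=\frac1q-1$, the parenthesis is at most $A(1+t-s)^{-\gamma}$.

Let $\rho=\min\{R,t^\theta\}$, so that $\min\{R,s^\theta\}=\min\{\rho,s^\theta\}$ for $s\le t$. By~\eqref{eq:mild}, Minkowski's inequality and~\eqref{eq:Y.above}, splitting the integral at $s=t/2$,
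\[
\begin{aligned}
\|u(\cdot,t)\|_{L^p(\Omega)}
&\le CA\int_0^t(1+t-s)^{-\gamma}s^{-1-\a}\min\{\rho,s^\theta\}^{4\beta-\delta}\dd s\\
&\le CA\,t^{-\gamma}\int_0^\infty s^{-1-\a}\min\{\rho,s^\theta\}^{4\beta-\delta}\dd s
+CA\,m(t)\,t^{-1-\a}\rho^{4\beta-\delta}.
\end{aligned}
\]
In the variable $\sigma=s^\theta$, and because $\delta<2\beta$, the remaining integral equals
\[
\frac1\theta\int_0^\rho\sigma^{2\beta-\delta-1}\dd\sigma+\frac{\rho^{4\beta-\delta}}\theta\int_\rho^\infty\sigma^{-2\beta-1}\dd\sigma=C\rho^{2\beta-\delta}.\qedhere
\]
\end{proof}

Two particular cases will be used more than once.

\begin{coro}
Assume~\eqref{eq:H1}, and let $t\ge2$. If $p<p_{\rm c}$, then
\begin{equation}\label{eq:balls}
\|u(\cdot,t)\|_{L^p(B_R)}\le C\min\{R,t^\theta\}^{-d}\,\Phi(R,t)\quad\text{for all }R>0.
\end{equation}
If~\eqref{eq:Hpoint} holds, there is $R_0\ge1$, independent of $t$, such that
\begin{equation}\label{eq:pointwise}
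|u(x,t)|\le CW(x,t)\quad\text{for all }|x|\ge R_0.
\end{equation}
\end{coro}

\begin{proof}
For~\eqref{eq:balls}, take $q=1$ and $\Omega=B_R$. For~\eqref{eq:pointwise}, take $p=q=\infty$, $\Omega=\{x\}$ and $R=|x|/2$. Every $y\in\Omega+B_R$ satisfies $|y|\ge|x|/2$, so we may choose $A=C|x|^{-N}$ when $|x|$ is large.
\end{proof}

The solution $U$ is as large as $W$ up to the diffusive scale.

\begin{prop}\label{prop:below}
For each $\mu>0$ there is $c>0$ such that $U(x,t)\ge cW(x,t)$ whenever $t\ge2$ and $|x|\le\mu t^\theta$.
\end{prop}

\begin{proof}
Let $\ell=1+|x|$, and define $\tau$ by $\ell=(1+\mu)(4\tau)^\theta$. Then $\tau\le t/4$. If $|y|<1$ and $s\ge\tau$, we have $|x-y|\le\ell\le4^\theta(1+\mu)s^\theta$, and~\eqref{eq:Y.below} gives $Y(x-y,s)\ge cs^{-1-\a}\ell^{4\beta-N}$. Keeping in~\eqref{eq:mild} only the disjoint intervals $(\tau,2\tau)$ and $(t/2,t)$, we obtain
\[
U(x,t)\ge c\,\ell^{4\beta-N}\big(t^{-\gamma}\tau^{-\a}+m(t)\,t^{-1-\a}\big).
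\]
Since $\tau^\a\asymp\ell^{2\beta}$, the right-hand side is at least $c\,\ell^{-N}\Phi(\ell,t)$.
\end{proof}

It only remains to evaluate $\Phi$ and $W$ in each region.

\section{Exterior regions}

Here the relevant radius is $t^\theta$.

\begin{proof}[Proof of Theorem~\ref{teo:exterior}]
By~\eqref{eq:m}, $t^{1-\gamma}\le Cm(t)$, and hence $\Phi(t^\theta,t)\asymp m(t)\,t^{\a-1}$. In particular,
\begin{equation}\label{eq:W.exterior}
W(x,t)\asymp m(t)\,t^{\a-1}|x|^{-N}\quad\text{for }|x|\ge\nu t^\theta.
\end{equation}
If $p<p_{\rm c}$, we let $R\to\infty$ in~\eqref{eq:balls} and get
\begin{equation}\label{eq:subcritical}
\|u(\cdot,t)\|_{L^p(\R^N)}\le Cm(t)\,t^{\a-1-\theta d}.
\end{equation}
If $p\ge p_{\rm c}$, the norm of $|x|^{-N}$ in $L^p(\{|x|\ge\nu t^\theta\})$ is $Ct^{-\theta d}$, because $p>1$. The estimate then follows from~\eqref{eq:pointwise} and~\eqref{eq:W.exterior}.

For every $p$, sharpness follows from Proposition~\ref{prop:below} and~\eqref{eq:W.exterior} on the annulus $\{\nu t^\theta\le|x|\le2\nu t^\theta\}$.
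\end{proof}

\section{Compact sets}\label{sect:compact}

Now the radius stays fixed.

\begin{proof}[Proof of Theorem~\ref{teo:compact}]
If $p<p_{\rm c}$, take $q=1$. Otherwise take $q$ as in~\eqref{eq:Hq}; if $q>p$, interpolation with~\eqref{eq:H1} allows us to replace it by $p$. In all cases $1\le q\le p$ and $N(\frac1q-\frac1p)<2\beta$. Fix $R\ge1$ such that $K\subset B_R$. Proposition~\ref{prop:above} with $\Omega=K$, together with~\eqref{eq:m}, gives
\[
\|u(\cdot,t)\|_{L^p(K)}\le C\Phi(1,t),\qquad \Phi(1,t)=t^{-\gamma}+m(t)\,t^{-1-\a}\asymp t^{-\min\{\gamma,1+\a\}}.
\]
Since $W(\cdot,t)\asymp\Phi(1,t)$ on $K$, Proposition~\ref{prop:below} gives the sharpness.
\end{proof}

\section{Intermediate scales}

In this case the radius is comparable to $g=g(t)$, and $1\le g\le t^\theta$ for $t$ large.

\begin{proof}[Proof of Theorem~\ref{teo:intermediate}]
The annulus $D=\{\nu g\le|x|\le\mu g\}$ has measure $Cg^N$, and $W(\cdot,t)\asymp g^{-N}\Phi(g,t)$ on it. We use~\eqref{eq:balls} with $R=\mu g$ if $p<p_{\rm c}$, and~\eqref{eq:pointwise} otherwise. Either way,
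\[
\|u(\cdot,t)\|_{L^p(D)}\le Cg^{-d}\Phi(g,t)=Cg^{2\beta-d}\big(t^{-\gamma}+m(t)\,t^{-1-\a}g^{2\beta}\big),
\]
and Proposition~\ref{prop:below} gives the reverse inequality for $U$. By~\eqref{eq:m} this is the stated rate, since for $\gamma<1$ the second summand is at most $Ct^{-\gamma-\a}g^{2\beta}\le Ct^{-\gamma}$.
\end{proof}

\section{Estimates in $\R^N$}

For $p\ge p_{\rm c}$ the global rate turns out to be the $L^p$ norm of $W$.

\begin{proof}[Proof of Theorem~\ref{teo:global}]
For $p<p_{\rm c}$ the estimate is~\eqref{eq:subcritical}, and it is sharp by Theorem~\ref{teo:exterior}.

Let $p\ge p_{\rm c}$. By Section~\ref{sect:compact}, $\|u(\cdot,t)\|_{L^p(B_{R_0})}\le C\Phi(1,t)\le C\|W(\cdot,t)\|_{L^p(B_1)}$. Together with~\eqref{eq:pointwise}, this gives
\begin{equation}\label{eq:u.W}
\|u(\cdot,t)\|_{L^p(\R^N)}\le C\|W(\cdot,t)\|_{L^p(\R^N)}.
\end{equation}
By~\eqref{eq:W.exterior}, the norms of $W(\cdot,t)$ on $\{|x|\ge t^\theta\}$ and on $\{t^\theta/2\le|x|\le t^\theta\}$ are comparable. We may therefore replace $\R^N$ by $B_{t^\theta}$ on the right-hand side of~\eqref{eq:u.W}, and the resulting bound is sharp by Proposition~\ref{prop:below}. The sharp rate is thus
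\begin{equation}\label{eq:rate}
\|W(\cdot,t)\|_{L^p(B_{t^\theta})}\asymp t^{-\gamma}J_{2\beta}+m(t)\,t^{-1-\a}J_{4\beta},
\end{equation}
where
\[
J_a:=\big\|(1+|x|)^{a-N}\big\|_{L^p(B_{t^\theta})}\asymp
\begin{cases}
t^{\theta(a-d)},&d<a,\\
(\log t)^{1/p},&d=a,\\
1,&d>a.
\end{cases}
\]

If $p=p_{\rm c}$, then~\eqref{eq:rate} is comparable to $t^{-\gamma}(\log t)^{1/p}+m(t)\,t^{-1}$. The first term dominates for $\gamma<1$, and the second for $\gamma\ge1$.

If $p>p_{\rm c}$, the first term in~\eqref{eq:rate} is comparable to $t^{-\gamma}$. For $\gamma\le1$ it dominates, since the second is at most $Ct^{-\gamma-\varepsilon}(\log t)^2$, with $\varepsilon=\min\{\theta d,2\a\}-\a>0$. For $\gamma>1$ the second term is comparable to
\[
t^{\a-1-\theta d}\ \text{ if }p<p_*,\qquad t^{-1-\a}(\log t)^{1/p}\ \text{ if }p=p_*,\qquad t^{-1-\a}\ \text{ if }p>p_*,
\]
and the larger of the two terms is the one in the statement.
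\end{proof}

\noindent\emph{Remark. } Theorem~\ref{teo:global} remains true without~\eqref{eq:Hpoint}. Indeed, let $p\ge p_{\rm c}$, and let $u^*$ be the symmetric decreasing rearrangement of $|u(\cdot,t)|\in L^1(\R^N)$. The restriction of $u^*$ to $B_R$ is equimeasurable with the restriction of $|u(\cdot,t)|$ to some set $\Omega$ of measure $|B_R|$. Proposition~\ref{prop:above}, with both exponents equal to one, then gives
\[
u^*(x)\le|B_{|x|}|^{-1}\|u^*\|_{L^1(B_{|x|})}\le CW(x,t)\quad\text{for }|x|\ge1.
\]
With $R=1$ and the exponents of Section~\ref{sect:compact}, it gives $\|u^*\|_{L^p(B_1)}\le C\Phi(1,t)$. As rearrangement preserves $L^p$ norms, we recover~\eqref{eq:u.W}, which is the only step where~\eqref{eq:Hpoint} was used.

\begin{thebibliography}{9}

\bibitem{Bochner}
S.~Bochner, \emph{Diffusion equation and stochastic processes}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 368--370.

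\bibitem{CKKW}
Z.-Q.~Chen, P.~Kim, T.~Kumagai and J.~Wang, \emph{Time fractional Poisson equations: representations and estimates}, J. Funct. Anal. \textbf{278} (2020), 108311; arXiv:1812.04902.

\bibitem{CQW}
C.~Cort\'azar, F.~Quir\'os and N.~Wolanski, \emph{Decay/growth rates for inhomogeneous heat equations with memory. The case of large dimensions}, Math. Eng. \textbf{4} (2022), no.~3, 1--17. We refer to the version arXiv:2107.01741.

\bibitem{CQW-profiles}
C.~Cort\'azar, F.~Quir\'os and N.~Wolanski, \emph{Asymptotic profiles for inhomogeneous heat equations with memory}, arXiv:2302.10251.

\bibitem{Hedberg}
L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{KSZ}
J.~Kemppainen, J.~Siljander and R.~Zacher, \emph{Representation of solutions and large-time behavior for fully nonlocal diffusion equations}, J. Differential Equations \textbf{263} (2017), 149--201; arXiv:1505.02803.

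\bibitem{MMP}
F.~Mainardi, A.~Mura and G.~Pagnini, \emph{The $M$-Wright function in time-fractional diffusion processes: a tutorial survey}, Int. J. Differ. Equ. \textbf{2010}, Art. ID 104505; arXiv:1004.2950.

\bibitem{ONeil}
R.~O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. \textbf{30} (1963), 129--142.

\end{thebibliography}

\end{document}
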